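# When Does the Past Become Irrelevant? Exact Predictability Horizons for Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Werndl ([2009]) argued that the mark of chaotic unpredictability is that all sufficiently past events are approximately probabilistically irrelevant for prediction. This leaves open how long ago is sufficiently long, and what remains predictable until then. I answer both questions, in the limit of precise measurement, for every $C^2$ diffeomorphism with an ergodic Sinai–Ruelle–Bowen measure. No rate of mixing is assumed, and zero Liapunov exponents are allowed. With measurement errors of size $e^{-\rho n}$, where $\rho>0$ is not a Liapunov exponent, the best forecast $n$ steps ahead converges to an explicit limit. It retains exactly the information that is constant along the unstable manifolds expanding faster than $\rho$. The limit is the same for one reading as for an infinite record of earlier readings. Hence, at precision $\delta$, each event has a horizon asymptotic to $\log(1/\delta)/\lambda$ for an identifiable exponent $\lambda$, or else a horizon longer than any multiple of $\log(1/\delta)$. All horizons are logarithmic if and only if the system is a Kolmogorov system.

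## 1 Introduction

Two beliefs about chaos are common. One is that a chaotic system eventually forgets its initial condition. The other is that it does so quickly, so that a tenfold improvement in measurement buys only a fixed amount of extra forecasting time.

Werndl ([2009]) gave the first belief a precise form. She proposed defining chaos by mixing, and concluded that sufficiently past events are approximately probabilistically irrelevant for predicting any event. She also pointed out that the usual argument for the second belief is faulty: Liapunov exponents are infinite-time averages for infinitesimal errors, whereas forecasts involve finite times and finite errors.

Her conclusion therefore comes without a time scale. Nor does it say what a forecaster can know before irrelevance sets in. So we should ask: *how far in the past is sufficiently past, and what is predictable until then?*

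This paper gives an exact answer for smooth invertible systems with their natural measures. It rests on two facts. First, information which varies along quickly expanding directions is lost, even to someone who has been measuring forever. Second, all other information survives, and one measurement is enough to recover it. Together these facts determine the optimal forecast. They also show that the horizon may be governed by an exponent which is neither the largest nor the smallest positive one.

Section 2 introduces the systems and the forecasts. Section 3 defines the events that will turn out to be predictable and collects the published results I use. Section 4 examines what existing work says about our question. Section 5 states and proves the answer.

## 2 Dynamical Systems and Forecasts

### 2.1 Dynamical Systems

Throughout, $T$ is a $C^2$ diffeomorphism of a compact Riemannian manifold $M$ without boundary, and $\mu$ is an ergodic invariant Borel probability measure. An *event* is a Borel set $B$, understood as the statement that the present state lies in $B$. It is *nontrivial* if $0<\mu(B)<1$.

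The distinct positive Liapunov exponents are
$$\lambda_1>\dots>\lambda_q>0,$$
where $q=0$ is allowed. I put $\lambda_0=\infty$ and $\lambda_{q+1}=0$.

The measure $\mu$ is a *Sinai–Ruelle–Bowen (SRB) measure* if its conditional measures on unstable manifolds are absolutely continuous with respect to the volume on these manifolds. I count this condition as satisfied if $q=0$. Invariant volumes are SRB measures, and so are the natural measures of the standard strange attractors.

The *Pinsker $\sigma$-algebra* is generated by the finite partitions of zero entropy. The system is a *Kolmogorov system (K-system)* if this $\sigma$-algebra is trivial. Every K-system is mixing, but not conversely.

### 2.2 Forecasts and Horizons

Let the present state $x$ be distributed according to $\mu$. The reading taken $m$ steps ago with precision $\delta$ is
$$Z_m=h(T^{-m}x)+\delta e_m .$$
Here $h:M\to\mathbb R^N$ supplies the measured coordinates. It is Lipschitz on $M$ and bi-Lipschitz on the support of $\mu$. The errors $e_m$ are independent of each other and of $x$. They have a common density $g$ such that, for some constant $L$,
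$$\int|g(z+v)-g(z)|\,dz\le L|v|\qquad\text{for all }v\in\mathbb R^N. \tag{1}$$
Gaussian errors satisfy (1), as do errors uniformly distributed in a ball.

A *record at lead time $n$* is a $\sigma$-algebra $R_n$ with
$$\sigma(Z_n)\subseteq R_n\subseteq\sigma(Z_n,Z_{n+1},Z_{n+2},\dots).$$
The two extremes are a single reading and the complete history of readings up to $n$ steps ago. The *forecast* of $B$ is the conditional probability $P(B\mid R_n)$. No function of the record predicts $B$ with smaller mean square error.

This includes Werndl's setting. Suppose the errors are uniform in the unit ball and there is a single reading, $Z_n=z$. Then the forecast is her $p(B^{t_0}\mid A^{t_{-n}})$ for the bundle of initial conditions $A=\{y:|h(y)-z|<\delta\}$.

Choose a record for each lead time and precision. For $\varepsilon>0$, the *horizon* $\mathcal N(B,\varepsilon,\delta)$ is the least $n$ such that
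$$P\big(|P(B\mid R_m)-\mu(B)|\ge\varepsilon\big)\le\varepsilon\qquad\text{for all }m\ge n. \tag{2}$$
It is infinite if there is no such $n$. Beyond the horizon the record is, with high probability, approximately probabilistically irrelevant at level $\varepsilon$.

## 3 Instability

### 3.1 Slow Events

For $1\le i\le q$, the *$i$-th unstable manifold*, or *leaf*, of $x$ is
$$W_i(x)=\Big\{y:\limsup_{m\to\infty}\frac1m\log\operatorname{dist}(T^{-m}x,T^{-m}y)\le-\lambda_i\Big\}.$$
Put $W_0(x)=\{x\}$. For each $i$ the leaves partition $M$, and $T$ maps leaves to leaves.

Call an event $B$ *$i$-slow* if there is a Borel set $X_B$ of measure one such that any two points of $X_B$ in the same leaf $W_i$ are both in $B$ or both outside it. Up to null sets, the $i$-slow events are the measurable unions of leaves. They form a $\sigma$-algebra $\Sigma_i$, and
$$\Sigma_0\supseteq\Sigma_1\supseteq\dots\supseteq\Sigma_q .$$
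Every event belongs to $\Sigma_0$. At the other end, *$\Sigma_q$ is the Pinsker $\sigma$-algebra* (Ledrappier and Young [1985a], Theorem B).

### 3.2 Three Facts from Smooth Ergodic Theory

Fix $i$ with $1\le i\le q$. Let $F(x)$ be the sum of the Oseledets spaces of $\lambda_1,\dots,\lambda_i$, and let $d$ be its dimension. Let $G(x)$ be the sum of the remaining Oseledets spaces, of dimension $d'$. Write points of $\mathbb R^d\times\mathbb R^{d'}$ as $z=(u,v)$, with $|z|=\max(|u|,|v|)$ and Euclidean norms on the factors.

For (F1) and (F2) see Ledrappier and Young ([1985b]) and Barreira and Pesin ([2007]).

**(F1) Liapunov charts.** Let $\theta>0$. On an invariant set of measure one there is a measurable function $\ell\ge1$ with $\ell(T^{\pm1}x)\le e^\theta\ell(x)$ and with $1/\ell$ smaller than the injectivity radius. There are also linear isomorphisms $I_x:\mathbb R^d\times\mathbb R^{d'}\to T_xM$, measurable in $x$, which carry the factors onto $F(x)$ and $G(x)$ and satisfy
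$$|z|/\ell(x)\le\|I_xz\|\le|z|.$$
Put $\Phi_x=\exp_x\circ I_x$, and let $\Phi_x^{-1}$ be its inverse near $x$. For $|z|\le1/\ell(x)$,
$$\Phi_{Tx}^{-1}T\Phi_x(z)=(A_xu,A'_xv)+Q_x(z),$$
where $A_x$ and $A_x'$ are linear, with
$$\|A_x^{-1}\|\le e^{-\lambda_i+\theta},\qquad\|A'_x\|\le e^{\lambda_{i+1}+\theta}.$$
Moreover $Q_x(0)=0$, and for $t\le1/\ell(x)$ the map $Q_x$ is $\ell(x)t$-Lipschitz on the ball $|z|\le t$.

**(F2) Local leaves.** For almost every $x$, the leaf $W_i(x)$ is an injectively immersed $d$-dimensional manifold, tangent to $F(x)$ at $x$. There are compact sets $\Lambda$, of measure arbitrarily close to one, with the following properties. On $\Lambda$ the function $\ell$ is bounded by a constant $\ell_0$, and $I_x$ is continuous. Each $x\in\Lambda$ has a disc of uniform size around it in its leaf, and these discs vary continuously with $x$ in the $C^1$ topology.

Write $D(b,t)$ for the ball of radius $t$ about $b$ in the leaf $W_i(b)$, and $\operatorname{vol}$ for volume in the leaf. By compactness, (F2) provides constants $r_1>0$ and $c\ge1$ with the following property. Whenever $p,b\in\Lambda$ are sufficiently close, a piece of $W_i(b)$ containing $D(b,r_1/c)$ is a graph in the chart at $p$:
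$$\iota(u)=\Phi_p(u,\gamma(u)),\qquad|u|\le r_1. \tag{3}$$
Here $\gamma$ is $\frac12$-Lipschitz, and I extend it to $\mathbb R^d$ with the same constant. The map $\iota$ is $c$-bi-Lipschitz for the leaf distance, and $b=\iota(u_b)$ with
$$|u_b|\le c\operatorname{dist}(p,b),\qquad|\gamma(0)|\le c\operatorname{dist}(p,b). \tag{4}$$
In particular, if $\omega$ is the volume of the unit ball of $\mathbb R^d$, then for $b\in\Lambda$ and small $t$,
$$c^{-2d}\omega t^d\le\operatorname{vol}D(b,t)\le c^{2d}\omega t^d. \tag{5}$$

**(F3) Absolute continuity.** If $\mu$ is an SRB measure, there is a measurable partition whose atoms lie in leaves $W_i$ and whose conditional measures are absolutely continuous with respect to leaf volume.

For $i=q$ this is the definition. For other $i$ it follows from three published results:

- The entropy along $W_j$ exceeds that along $W_{j-1}$ by at most $\lambda_j$ times its multiplicity, and the entropy along $W_q$ is the entropy of $\mu$ (Ledrappier and Young [1985b]).
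- For an SRB measure, the entropy is the sum of the positive exponents with multiplicity (Ledrappier and Strelcyn [1982]). So each of these inequalities is an equality.
- If the entropy along $W_i$ equals the sum of the exponents tangent to $W_i$, with multiplicity, then the conditional measures on $W_i$ are absolutely continuous (Brown, Rodriguez Hertz and Wang [2023], Part 2).

I also use (F1)–(F3) for $i=0$. Then $d=0$, each leaf is a point of volume one, and conditions involving $A_x$ are void. In this case (F3) holds for every $\mu$.

## 4 Answers in the Literature

### 4.1 Does Stronger Independence Give the Horizon?

Werndl's conclusion concerns one fixed past event, and it can be strengthened in two directions. A recent preprint proves that mixing invertible systems are mixing of all orders, settling Rokhlin's problem (OpenAI [2026]). Thus any fixed finite number of widely separated past events are jointly irrelevant. For K-systems, the entire remote history of a fixed finite partition is irrelevant (see Berkovitz, Frigg and Kronz [2006]).

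Both statements hold the precision fixed and then let the lead time grow. They do not say how the required lead time depends on the precision.

### 4.2 Does a Rate of Mixing Give the Horizon?

Exponential decay of correlations yields logarithmic upper bounds for a single reading. The constant in such a bound depends on the decay rate and the function space, and there is no reason for it to be sharp.

The closest work to mine is that of Dolgopyat, Kanigowski and Rodriguez Hertz ([2024]). They prove that exponentially mixing volume-preserving diffeomorphisms are Bernoulli, and Maldonado ([2025]) extends this to SRB measures. Their proofs match points on exponentially close unstable manifolds by means of 'fake centre-stable' holonomies. My Lemma 2 is a variant of this device, applied at each gap between exponents. These authors assume a mixing rate and deduce an ergodic property. I assume no rate and compute the forecast.

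### 4.3 Is the Horizon the Liapunov Time?

Physicists commonly estimate the predictability time by $\log(1/\delta)/\lambda_1$ (Lighthill [1986]; Boffetta et al. [2002]). This estimates when an error becomes macroscopic. However, an error can be macroscopic while the measurement is still highly relevant. We will see that this formula is right for some K-systems and wrong for others.

Exponents also appear as thresholds in the entropy of exponentially shrinking balls (Thieullen [1991]). For toral automorphisms, Fannjiang and Wołowski ([2003]) compute exact logarithmic dissipation times. Their problem is different, since noise enters the dynamics and the worst observable is considered. Neither result identifies what can be forecast about a given event.

## 5 A General Answer

### 5.1 The Limiting Forecast

Limits below are taken along arbitrary sequences of pairs $(n,\delta)$ with $n\to\infty$, and with arbitrary records $R_n$ at precision $\delta$. Convergence of random variables means convergence in mean square. By passing to subsequences, we may regard $\delta$ as a function of $n$.

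**Theorem.** *Let $\mu$ be an ergodic SRB measure, and let $0\le i\le q$. Suppose that*
$$\frac1n\log\frac1\delta\to\rho,\qquad\lambda_{i+1}<\rho<\lambda_i .$$
*Then for every event $B$,*
$$P(B\mid R_n)\to\mu(B\mid\Sigma_i)(x).$$

In words, the forecaster knows exactly which $i$-slow events occur, and knows nothing more. As the lead time grows at a fixed high precision, her knowledge descends a staircase. Steps can occur only at the times $\log(1/\delta)/\lambda_i$.

The argument has two premises.

**(P1) Fast information is lost.** *Let $1\le i\le q$ and $\limsup\frac1n\log\frac1\delta<\lambda_i$. If $\psi$ is bounded and measurable with $E[\psi\mid\Sigma_i]=0$, then $E[\psi(x)\mid R_n]\to0$.*

**(P2) Slow information is kept.** *Let $0\le i\le q$ and $\liminf\frac1n\log\frac1\delta>\lambda_{i+1}$. Assume that $\mu$ is an SRB measure or that $i=0$. If $\varphi$ is bounded and $\Sigma_i$-measurable, then $E[\varphi(x)\mid R_n]\to\varphi(x)$.*

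The theorem follows by taking $\varphi=\mu(B\mid\Sigma_i)$ and $\psi=1_B-\varphi$. If $i=0$, then $\psi=0$ and (P1) is not needed.

### 5.2 Fast Information Is Lost

The proof of (P1) adapts the weak-limit form of Hopf's argument due to Coudène ([2007]).

*Proof of (P1).* Conditional expectation is a contraction, so we may take $R_n$ to be the complete record. We may also assume $|\psi|\le1$. Write
$$E[\psi(x)\mid R_n]=\Gamma_n(Z_n,Z_{n+1},\dots),$$
with $\Gamma_n$ a Borel function and $|\Gamma_n|\le1$. For every $y\in M$, let $w_n(y)$ be the expectation of $\Gamma_n$ when the present state is $y$ and only the errors are random. Then $|w_n|\le1$ and
$$E[\Gamma_n^2]=E[\psi(x)\Gamma_n]=\int\psi w_n\,d\mu. \tag{6}$$

Given the present state, the readings are independent. The total variation distance between two product measures is at most the sum of the distances between their factors. Hence (1) gives
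$$|w_n(y)-w_n(y')|\le\frac{L\operatorname{Lip}(h)}{\delta}\sum_{m\ge n}\operatorname{dist}(T^{-m}y,T^{-m}y').$$
Choose $\rho'$ strictly between $\limsup\frac1n\log\frac1\delta$ and $\lambda_i$, with $\rho'>0$. If $y'\in W_i(y)$, the sum is $O(e^{-\rho'n})$. Therefore
$$w_n(y)-w_n(y')\to0\qquad\text{whenever }y'\in W_i(y). \tag{7}$$

Suppose that (6) stays above a positive number along a subsequence. Pass to a further subsequence along which $w_n$ converges weakly in $L^2(\mu)$, to $w$ say. By the Banach–Saks theorem, Cesàro means of a subsequence converge to $w$ in norm. A subsequence of these means converges to $w$ on a set of measure one. By (7), $w$ takes the same value at any two points of this set which lie in the same leaf. So $w$ is $\Sigma_i$-measurable, and $\int\psi w\,d\mu=0$. This contradicts the choice of the subsequence. ∎

### 5.3 Slow Information Is Kept

This is the harder premise. Two initial conditions compatible with the same reading will typically be far apart after $n$ steps. We must show that they nevertheless agree about each slow event, although such an event is merely measurable. The idea is to move both points within their leaves until their solutions stay close.

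Assume (F3). Fix $\rho$ with $\lambda_{i+1}<\rho<\lambda_i$, and choose $0<\theta<\frac12$ so that
$$\lambda_{i+1}+6\theta\le\rho\le\lambda_i-2\theta. \tag{8}$$
Take the charts of (F1) for this $\theta$, and a set $\Lambda$ as in (F2). Put $s=e^{-\rho n}$.

The first lemma says that a set of small measure occupies little of most small leaf balls, uniformly in the set.

**Lemma 1.** *There is a function $\chi$, with $\chi(t)\to0$ as $t\to0$, such that for all small $t$ and every Borel set $E$,*
$$\int_\Lambda\frac{\operatorname{vol}(E\cap D(a,t))}{\operatorname{vol}D(a,t)}\,d\mu(a)\le\mu(E)+\chi(t).$$

*Proof.* This is trivial for $i=0$, so let $i\ge1$. On a leaf, let $\Pi_t$ be the operator on finite measures which spreads the mass at each point $a$ uniformly over $D(a,t)$. If that ball has infinite volume, the mass is left at $a$. This operator is a contraction in total variation.

Suppose $\nu$ has a continuous, compactly supported density $f$ on the leaf. For small $t$, the measure $\Pi_t\nu$ has density
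$$y\mapsto\int_{D(y,t)}\frac{f(a)}{\operatorname{vol}D(a,t)}\,d\operatorname{vol}(a).$$
These densities are supported in a fixed compact set. They converge uniformly to $f$, because $\operatorname{vol}D(a,t)/(\omega t^d)\to1$ uniformly on compact sets. By approximation in $L^1$, we have $\Pi_t\nu\to\nu$ in total variation for every finite absolutely continuous $\nu$.

Apply this to the conditional measures of (F3), restricted to $\Lambda$, and integrate over the atoms. By dominated convergence, the left side of the asserted inequality, regarded as a measure in $E$, converges in total variation to $\mu|_\Lambda$. ∎

Next, introduce the metric
$$\operatorname{dist}_n(y,y')=\max_{0\le k\le n}e^{3\theta(n-k)}\operatorname{dist}(T^ky,T^ky'),$$
and let $V(p,r)$ be its closed ball of radius $r$ about $p$. Put
$$J(p)=\prod_{k=0}^{n-1}|\det A_{T^kp}|.$$
The second lemma says that $V(p,r)$ cuts comparable volumes out of all the leaves that pass very near $p$.

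**Lemma 2.** *There are constants $r_0\in(0,1]$ and $C\ge1$, depending on $\Lambda$, such that the following holds for each $r\in(0,r_0]$ and all sufficiently large $n$. If $p,T^np,b\in\Lambda$ and $\operatorname{dist}(p,b)\le2s$, then*
$$\operatorname{vol}\big(V(p,r)\cap D(b,s)\big)\le\frac{Cr^d}{J(p)}, \tag{9}$$
$$\operatorname{vol}\big(V(p,r)\cap D(b,Cs)\big)\ge\frac{r^d}{CJ(p)}. \tag{10}$$

It is essential that $C$ does not depend on $r$. The threshold for $n$ may depend on $r$.

*Proof.* **Step 1: a summable perturbation of linear maps.** Since $T^np\in\Lambda$, we have $\ell_k:=\ell(T^kp)\le\ell_0e^{\theta(n-k)}$ for $0\le k\le n$. Define
$$\tau=\frac{\theta(1-e^{-\theta})}{\ell_0},\qquad t_k=\tau e^{-2\theta(n-k)},\qquad\eta_k=\ell_kt_k,\qquad r_0=\frac{\tau}{\ell_0}.$$
Then $\sum_{k=0}^n\eta_k\le\theta$. In particular, $t_k\le1/\ell_k$.

Let $\pi_k$ project each of the two factors onto its ball of radius $t_k$. This map is 1-Lipschitz. Define, on the whole space,
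$$f_k(z)=(A_{T^kp}u,A'_{T^kp}v)+Q_{T^kp}(\pi_kz).$$
The map $f_k$ fixes $0$, and it represents $T$ in the charts when $|z|\le t_k$. Its nonlinear part is $\eta_k$-Lipschitz.

Put $\alpha=e^{\lambda_i-2\theta}$ and $\beta=e^{\lambda_{i+1}+2\theta}$. If $i=0$, take $\alpha=e^\rho$. By (8),
$$\alpha\ge e^\rho\ge e^{6\theta},\qquad1\le\beta\le e^{\rho-4\theta}.$$
Let $(\Delta u,\Delta v)$ be the difference of two points, and $(\Delta u',\Delta v')$ the difference of their images under $f_k$. From (F1) and $\eta_k\le\theta\le e^\theta-1$ we obtain
$$|\Delta v'|\le\beta\max(|\Delta u|,|\Delta v|), \tag{11}$$
$$|\Delta v|\le|\Delta u|\ \Longrightarrow\ |\Delta u'|\ge\alpha|\Delta u|\ \text{ and }\ |\Delta v'|\le|\Delta u'|. \tag{12}$$

**Step 2: the leaf and its images.** For large $n$, represent $W_i(b)$ as in (3). Suppose $\gamma_k:\mathbb R^d\to\mathbb R^{d'}$ is 1-Lipschitz, beginning with $\gamma_0=\gamma$. The first component of $f_k(u,\gamma_k(u))$ has the form
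$$A_{T^kp}\big(u+\zeta_k(u)\big).$$
Here $\zeta_k$ is $\eta_k$-Lipschitz, because $\|A_{T^kp}^{-1}\|\le1$. The map $u\mapsto u+\zeta_k(u)$ is a homeomorphism of $\mathbb R^d$ which changes distances by factors between $1-\eta_k$ and $1+\eta_k$. By this and (12), $f_k$ maps the graph of $\gamma_k$ onto the graph of a 1-Lipschitz function $\gamma_{k+1}$.

For $u\in\mathbb R^d$, write $z_k(u)$ for the orbit of $(u,\gamma(u))$ under $f_0,f_1,\dots$. Let $H(u)$ be the first component of $z_n(u)$. Then $H$ is a homeomorphism of $\mathbb R^d$. Since $\prod(1-\eta_k)\ge\frac12$ and $\prod(1+\eta_k)\le2$, every Borel set $E$ satisfies
$$2^{-d}J(p)\operatorname{Leb}(E)\le\operatorname{Leb}(HE)\le2^dJ(p)\operatorname{Leb}(E). \tag{13}$$

**Step 3: the upper bound.** For large $n$, each point of $D(b,s)$ has the form $\iota(u)$. If this point lies in $V(p,r)$, the chart coordinates of its $k$-th iterate have norm at most
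$$\ell_k\,re^{-3\theta(n-k)}\le\ell_0re^{-2\theta(n-k)}\le t_k .$$
So these coordinates are $z_k(u)$, and $|H(u)|\le\ell_0r$. By (13), the set of such $u$ has measure at most $2^d\omega(\ell_0r)^d/J(p)$. As $\iota$ is $c$-Lipschitz, (9) follows.

**Step 4: the lower bound.** Let $u^*=H^{-1}(0)$, and write $z_k(u^*)=z_k^*=(u_k^*,v_k^*)$.

We have $|u_k^*|\le|v_k^*|$ for every $k\le n$. Otherwise (12), applied to this orbit and the zero orbit, would give $u_n^*\ne0$. Thus (11) yields $|z_k^*|\le\beta^k|z_0^*|$. Furthermore,
$$|z_0^*|=|\gamma(u^*)|\le|\gamma(0)|+\tfrac12|z_0^*|,$$
so $|z_0^*|\le4cs$ by (4).

Now let $u$ satisfy $|H(u)|\le r/2$. By (12), $|z_k(u)-z_k^*|\le\alpha^{-(n-k)}r/2$. Hence
$$|z_k(u)|\le\frac r2\,\alpha^{-(n-k)}+4c\beta^ks. \tag{14}$$
Since $\beta^ks\le e^{-4\theta n}$, we get, for large $n$,
$$|z_k(u)|\le\Big(\frac r2+4ce^{-\theta n}\Big)e^{-3\theta(n-k)}\le re^{-3\theta(n-k)}\le t_k .$$
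So $z_k(u)$ represents a true solution of the system, and this solution starts in $V(p,r)$.

Taking $k=0$ in (14) gives $|u|\le5cs$, which is less than $r_1$ for large $n$. Thus the starting point is $\iota(u)$. By (4) it lies in $D(b,7c^2s)$. By (13), the set of these $u$ has measure at least $2^{-d}\omega(r/2)^d/J(p)$. As $\iota$ is $c$-bi-Lipschitz, (10) follows once $C$ is large enough, and at least $7c^2$. ∎

We can now compare the fates of nearby initial conditions.

**Lemma 3.** *Let $B\in\Sigma_i$. There are Borel sets $G_n$ with $\mu(G_n)\to1$ such that*
$$a,b\in G_n,\quad\operatorname{dist}(a,b)\le e^{-\rho n}\quad\Longrightarrow\quad1_B(T^na)=1_B(T^nb).$$

*Proof.* It suffices to find such sets, for all large $n$, with $\limsup\mu(M\setminus G_n)$ smaller than any prescribed positive number. A diagonal choice then gives the statement.

Choose $\Lambda$, and with it the constants $c$, $C$ and $r_0$. Put
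$$c_0=\big(2^{d+1}C^{d+2}c^{4d}\big)^{-1}.$$
For $\kappa>0$, choose a set $Y\subseteq X_B$ with $\mu(Y)>1-\kappa$ such that $Y\cap B$ and $Y\setminus B$ are both compact. Choose $r\in(0,r_0/2]$ smaller than the distance between these two compact sets. Put
$$E_n=\Lambda\cap T^{-n}(\Lambda\cap Y).$$
Let $G_n$ consist of those $a\in\Lambda\cap T^{-n}X_B$ for which:

- (i) $E_n$ occupies at least half of the volume of $D(a,s)$;
- (ii) the complement of $T^{-n}Y$ occupies less than the fraction $c_0$ of the volume of $D(a,Cs)$.

By Lemma 1, Markov's inequality and the invariance of $\mu$,
$$\limsup_{n\to\infty}\mu(M\setminus G_n)\le5\mu(M\setminus\Lambda)+(2+c_0^{-1})\kappa .$$
Since $c_0$ does not depend on $Y$ or $r$, we can make this as small as we like by choosing first $\Lambda$ and then $\kappa$.

Let $n$ be large, and let $a,b\in G_n$ with $\operatorname{dist}(a,b)\le s$. Take a maximal family of points $p_j\in E_n\cap D(a,s)$ whose mutual $\operatorname{dist}_n$-distances exceed $2r$. The family is finite. The balls $V(p_j,2r)$ cover $E_n\cap D(a,s)$, and the balls $V(p_j,r)$ are disjoint. Each $p_j$ is within distance $2s$ of both $a$ and $b$, so Lemma 2 applies to both leaves.

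By (i) and (9), applied on the leaf of $a$,
$$\tfrac12\operatorname{vol}D(a,s)\le\sum_j\frac{C(2r)^d}{J(p_j)}.$$
By (10), applied on the leaf of $b$, and then by (5),
$$\operatorname{vol}\Big(D(b,Cs)\cap\bigcup_jV(p_j,r)\Big)\ge\sum_j\frac{r^d}{CJ(p_j)}\ge\frac{\operatorname{vol}D(a,s)}{2^{d+1}C^2}\ge c_0\operatorname{vol}D(b,Cs).$$
Condition (ii) for $b$ therefore provides an index $j$ and a point $y\in D(b,Cs)\cap V(p_j,r)$ with $T^ny\in Y$.

We now have
$$1_B(T^na)=1_B(T^np_j)=1_B(T^ny)=1_B(T^nb).$$
The first and last equalities hold because they compare points of $X_B$ in the same leaf. The middle one holds because $T^np_j$ and $T^ny$ are points of $Y$ at distance at most $r$. ∎

*Proof of (P2).* By linearity and uniform approximation, it is enough to treat $\varphi=1_B$ with $B\in\Sigma_i$. A larger record cannot increase the mean square error, so we may take $R_n=\sigma(Z_n)$. Choose $\rho\in(\lambda_{i+1},\lambda_i)$ with $\rho<\liminf\frac1n\log\frac1\delta$.

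Let $(x',e_n')$ be a conditionally independent copy of $(x,e_n)$, given $Z_n$. Then
$$E\big[(1_B(x)-P(B\mid Z_n))^2\big]=\tfrac12P\big(1_B(x)\ne1_B(x')\big). \tag{15}$$
Both $a=T^{-n}x$ and $b=T^{-n}x'$ have distribution $\mu$. They produce the same reading, so
$$|h(a)-h(b)|\le\delta(|e_n|+|e'_n|).$$
Both errors have the fixed density $g$, the map $h$ is bi-Lipschitz on the support of $\mu$, and $\delta e^{\rho n}\to0$. Hence $\operatorname{dist}(a,b)\le e^{-\rho n}$ with probability tending to one. Also $a,b\in G_n$ with probability tending to one. By Lemma 3, (15) tends to zero. ∎

This completes the proof of the theorem.

### 5.4 How Far in the Past Is Sufficiently Past?

For a nontrivial event $B$, define its *rate of forgetting* by
$$\lambda(B)=\max\{\lambda_i:1\le i\le q,\ \mu(B\mid\Sigma_i)\text{ is almost everywhere constant}\}.$$
Put $\lambda(B)=0$ if there is no such $i$.

**Corollary 1.** *Let $\mu$ be an ergodic SRB measure and $B$ a nontrivial event. For every sufficiently small $\varepsilon>0$ and every choice of records,*
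$$\lim_{\delta\to0}\frac{\mathcal N(B,\varepsilon,\delta)}{\log(1/\delta)}=\frac1{\lambda(B)},$$
*where $1/0=\infty$.*

*Proof.* Write $\lambda(B)=\lambda_{j+1}$, with $0\le j\le q$.

Suppose $\lambda(B)>0$ and $t>1/\lambda(B)$. Along any sequence with $\delta\to0$ and $m\ge t\log(1/\delta)$, premise (P1) applies with $i=j+1$ and $\psi=1_B-\mu(B)$. So for small $\delta$, the inequality in (2) holds for all such $m$. This proves the upper bound, for every $\varepsilon>0$.

For the lower bound, let $0<t<1/\lambda(B)$ and $n=\lfloor t\log(1/\delta)\rfloor$. The function $\varphi=\mu(B\mid\Sigma_j)-\mu(B)$ is nonzero, by the definition of $\lambda(B)$. Premise (P2) gives
$$E\big[(P(B\mid R_n)-\mu(B))\,\varphi\big]=E\big[(1_B-\mu(B))\,E[\varphi\mid R_n]\big]\to\|\varphi\|_2^2 .$$
By the Cauchy–Schwarz inequality,
$$\liminf\|P(B\mid R_n)-\mu(B)\|_2^2\ge\|\varphi\|_2^2 .$$
The inequality in (2), for $m=n$, would bound this squared norm by $\varepsilon+\varepsilon^2$. So if $\varepsilon+\varepsilon^2<\|\varphi\|_2^2$, then $\mathcal N(B,\varepsilon,\delta)>n$ for all small $\delta$. ∎

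The limit depends neither on the tolerance $\varepsilon$, nor on the error distribution, nor on how many earlier readings are available.

**Corollary 2.**

*(a) Let $\mu$ be an ergodic SRB measure, not a point mass. The system is a K-system if and only if $\mathcal N(B,\varepsilon,\delta)=O(\log(1/\delta))$ for every nontrivial $B$ and every $\varepsilon>0$. In that case the largest value of $1/\lambda(B)$ is $1/\lambda_*$, where $\lambda_*$ is the largest exponent $\lambda_i$ for which $\Sigma_i$ is trivial.*

*(b) Consider a K-system with $q=1$, whether or not $\mu$ is an SRB measure. Let $\delta\to0$ and $n/\log(1/\delta)\to t\in(0,\infty)$. Then, for every event $B$,*
$$P(B\mid R_n)\to\begin{cases}1_B(x)&\text{if }t<1/\lambda_1,\\ \mu(B)&\text{if }t>1/\lambda_1.\end{cases}$$

*Proof.* (a) If $\Sigma_q$ is nontrivial, a nontrivial event in it has $\lambda(B)=0$. Otherwise let $i$ be the least index for which $\Sigma_i$ is trivial. Then $\lambda(B)\ge\lambda_i$ for every nontrivial event, with equality for the nontrivial events of $\Sigma_{i-1}$. Now use Corollary 1, its upper bound for every $\varepsilon$, and the fact that $\Sigma_q$ is the Pinsker $\sigma$-algebra.

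(b) Use (P2) with $i=0$ and (P1) with $i=1$. Neither requires the SRB property. ∎

### 5.5 Examples and Limits

**Strange attractors.** A mixing SRB measure without zero exponents is Bernoulli (Ledrappier [1984]), and hence gives a K-system. For such systems, Werndl's hypothesis of mixing already implies logarithmic horizons, however slowly correlations decay.

Corollary 2(b) applies to the Hénon attractors of Benedicks and Young ([1993]). It also applies to the time-one map of the classical Lorenz flow, which is exponentially mixing (Araújo and Melbourne [2016]) and so Bernoulli (Maldonado [2025]). In both cases one first modifies the system outside a trapping region to obtain a compact phase space. For these systems the forecast of every event passes from perfect to worthless at time $(1+o(1))\log(1/\delta)/\lambda_1$.

**A horizon set by an intermediate exponent.** For a toral automorphism with Lebesgue measure, the leaves $W_i$ are the translates of the linear space $F$. So $L^2(\Sigma_i)$ is spanned by the characters whose integer frequency vectors are orthogonal to $F$.

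Let $S$ be the automorphism of the three-torus given by the companion matrix of $X^3-3X+1$. Its expanding eigenvalues have moduli $2\cos(\pi/9)$ and $2\cos(2\pi/9)$. Call their logarithms $\nu_1>\nu_2$. The integer vectors orthogonal to the fastest direction span a proper rational subspace invariant under the transposed matrix. This subspace is zero, because the polynomial is irreducible. So $\Sigma_1$ is trivial, and every nontrivial event has $\lambda(B)=\nu_1$.

Now consider $S\times S^2$. Its positive exponents are
$$2\nu_1>2\nu_2>\nu_1>\nu_2 .$$
By the same calculation, $\Sigma_1=\Sigma_2$ consists of the events about the first factor, and $\Sigma_3$ is trivial. Nontrivial events about the second factor have rate $2\nu_1$, and those about the first factor have rate $\nu_1$. The past thus remains relevant for twice the usual Liapunov time. The longest horizon is set by the third of the four positive exponents.

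**Mixing is not enough.** Take the product of the cat map with the time-one map of the horocycle flow of a compact hyperbolic surface. This system preserves volume, is mixing and has a positive exponent. But the horocycle factor has zero entropy, so its events belong to $\Sigma_q$. By (P2), they remain perfectly predictable, in the limit, at any fixed multiple of $\log(1/\delta)$.

**The SRB assumption cannot be dropped from the theorem.** Let $T$ be the cat map. Fix $0<\rho<\lambda_1$, put $\delta=e^{-\rho n}$, and take a nonconstant continuous function $\varphi$. For an invariant measure $\nu$, let $s_n(\nu)$ be the mean absolute difference between $E[\varphi\mid Z_n]$ and $\int\varphi\,d\nu$, when $x$ has distribution $\nu$. Explicitly,
$$s_n(\nu)=\int_{\mathbb R^N}\Big|\int\Big(\varphi(T^na)-\int\varphi\,d\nu\Big)\,\delta^{-N}g\Big(\frac{z-h(a)}\delta\Big)\,d\nu(a)\Big|\,dz ,$$
where $h$ is a smooth embedding of the torus. By (1), $s_n$ is continuous in the weak-* topology. By (P1), it tends to zero for every $\nu$ that gives a K-system.

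Such measures are dense. Indeed, periodic orbit measures are dense (Sigmund [1970]). The measure on a periodic orbit $O$ is the limit, as $t\to\infty$, of the equilibrium states of $-t\operatorname{dist}(\cdot,O)$, and these are Bernoulli (Bowen [1975]). So for each $k$, the set of $\nu$ with $s_n(\nu)<1/k$ for some $n\ge k$ is open and dense. By Baire's theorem, $\liminf s_n(\nu)=0$ for generic $\nu$.

But a generic invariant measure is ergodic, has full support and has zero entropy (Sigmund [1970]). For it, $\Sigma_1$ contains every event. The conclusion of the theorem would then give $E[\varphi\mid Z_n]\to\varphi$, and hence $\lim s_n(\nu)>0$. So that conclusion fails.

**What is not covered.** The theorem assumes smoothness and invertibility, which Werndl's qualitative conclusion does not need. It therefore does not cover billiards or the logistic map. Its probabilities are those of the invariant measure, so for attractors it concerns motion on the attractor. It makes no claim when $\rho$ equals an exponent, and it gives no rate of convergence. In particular, it is consistent with Werndl's warning that errors need not grow exponentially over any given finite period.

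## 6 Conclusion

Mixing guarantees that a past event eventually becomes irrelevant for prediction. For smooth systems with an SRB measure, I have determined when this happens and what is known beforehand. At precision $\delta$, a record retains exactly the events that are constant along the unstable manifolds whose expansion has had time to magnify $\delta$ to macroscopic size. To leading order, infinitely many earlier readings do not postpone the loss.

This also settles the status of the two beliefs from which I began. That the past is eventually irrelevant is the content of mixing. That it becomes irrelevant within a time proportional to $\log(1/\delta)$ is, for these systems, exactly the content of the Kolmogorov property. The constant of proportionality is $1/\lambda(B)$.
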